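\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\T}{\mathbf T}
\newcommand{\B}{\mathbf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\m}{\mathfrak m}
\newcommand{\ve}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\square$\medskip}

\title{\bf Sharp rearrangement form of the Stein-Weiss inequality on product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute, up to constants, the supremum of the Stein-Weiss bilinear form on a product space over all functions with prescribed rearrangements. This characterizes boundedness between any two rearrangement invariant Banach function spaces, and gives the endpoint estimates in Lorentz and exponential classes. We also show that the multi-parameter Muckenhoupt characteristic is finite on a larger range than that of the norm inequality, and decide when extremal functions exist if both powers are nonnegative.
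\end{abstract}

\section{Introduction}
For $0<\alpha<N$, denote by $I_\alpha$ the convolution with $|x|^{\alpha-N}$ on $\R^N$. Its behavior between Lebesgue spaces with power weights was found by Stein and Weiss \cite{SW}.

\head{Theorem A: Stein and Weiss (1958)} {\it Let $1<p\le q<\infty$, $\gamma<N/q$, $\delta<N/p'$, $\gamma+\delta\ge0$ and $1/p-1/q=(\alpha-\gamma-\delta)/N$. Then $\||x|^{-\gamma}I_\alpha f\|_q\lesssim\||x|^\delta f\|_p$.}

\medskip
$\diamond$ {\small The constants in $\lesssim$ and $\approx$, and the small numbers $\ve>0$, depend only on dimensions and exponents. A prime marks the conjugate exponent.}
\medskip

Without weights, much more is known. Let $f^*$ be the decreasing rearrangement of $f$. By the inequalities of Riesz and O'Neil \cite{LL,ON}, the supremum of $\int g\,I_\alpha f$ over all $f,g\ge0$ with given rearrangements is comparable to
\begin{equation}\label{oneil}
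\int_0^\infty\!\!\int_0^\infty f^*(u)g^*(v)\max\{u,v\}^{\frac\alpha N-1}\,du\,dv .
\end{equation}
This is the bilinear form of a Calder\'on operator \cite{BS}. It contains the estimates for $I_\alpha$ in Lebesgue, Lorentz and Orlicz spaces. For Lorentz spaces with power weights in one parameter, see Kerman \cite{K}.

Now let $\R^N=\R^{N_1}\times\cdots\times\R^{N_n}$, $n\ge2$, $0<\alpha_i<N_i$, $\alpha=\sum\alpha_i$ and $\gamma,\delta\in\R$. We study the weighted strong fractional integral
\begin{equation}
\T f(x)=\int_{\R^N}K(x,y)f(y)\,dy,\qquad K(x,y)=|x|^{-\gamma}\prod_{i=1}^n|x_i-y_i|^{\alpha_i-N_i}\,|y|^{-\delta}.
\end{equation}
Put
\[
\theta=\frac{\alpha-\gamma-\delta}N,\qquad \beta_i=\alpha_i-\theta N_i,\qquad\hbox{so that}\quad\sum_{i=1}^n\beta_i=\gamma+\delta .
\]
For $S\subset[n]=\{1,\dots,n\}$, we write $\alpha_S,\beta_S,N_S$ for the sums over $i\in S$. Call $(p,q)\in(1,\infty)^2$ {\it admissible} if
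\begin{gather}
\frac1p-\frac1q=\theta,\qquad\beta_i\ge0\quad(i\in[n]),\label{adm1}\\
\alpha_S-\frac{N_S}p<\delta,\qquad\alpha_S-\frac{N_S}{q'}<\gamma\qquad(\emptyset\ne S\subset[n]).\label{adm2}
\end{gather}

\head{Theorem A*: Wang (2018)} {\it For $1<p\le q<\infty$, $\T$ is bounded from $L^p$ to $L^q$ if and only if $(p,q)$ is admissible.}
\medskip

The case $n=2$ is due to Sawyer and Wang \cite{SaW}. In \cite{W}, (\ref{adm2}) is split into three cases by the signs of $\gamma,\delta$, and the constraint $\beta_i\ge0$ appears in section 4. The theorem there lists a third equivalent condition, to which we return in Remark \ref{rem:char}: the finiteness of
\begin{equation}\label{char}
\sup_{Q}\ \prod_{i=1}^n|Q_i|^{\frac{\alpha_i}{N_i}-1}\,\big\||x|^{-\gamma}\big\|_{L^q(Q)}\big\||x|^{-\delta}\big\|_{L^{p'}(Q)},
\end{equation}
where $Q=Q_1\times\cdots\times Q_n$ runs over products of cubes.

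Sun and Wang \cite{SuW} extended the inequality to $p=1$. Other weights, subject to doubling or bump conditions, are treated by Tanaka and Yabuta \cite{TY}, Sawyer and Wang \cite{SaW2}, and Sun and Wang \cite{SuW2}. In one parameter, the multilinear Stein-Weiss inequalities were recently characterized by Zhou, Yang and Wang \cite{ZYW}. These results concern Lebesgue norms.

Our purpose is to find the two-sided formula that replaces (\ref{oneil}) for every operator in Theorem A*. Rearranging the kernel is of no use here, since the level sets of $\prod|x_i|^{\alpha_i-N_i}$ have infinite measure. In fact the formula is in general not bilinear in $f^*$ and $g^*$.

\section{Statement of main result}
Suppose that an admissible pair exists; we do not require $p\le q$. As in \cite{W}, let $\cI=\{i:\beta_i=0\}$ and $\cJ=\{i:\beta_i>0\}$. Define
\begin{equation}\label{p0}
\frac1{p_0}=\max\Big\{0,\ \theta,\ \max_{S\ne\emptyset}\frac{\alpha_S-\delta}{N_S}\Big\},\qquad\frac1{q_0}=\frac1{p_0}-\theta,\qquad
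\cS=\Big\{S\ne\emptyset:\ \alpha_S-\frac{N_S}{p_0}=\delta\Big\}.
\end{equation}
Two numbers are attached to the endpoint $(p_0,q_0)$.
\begin{itemize}
\item If $\cS\ne\emptyset$, let $r$ be the largest length of a chain $S_1\subsetneq\cdots\subsetneq S_r$ in $\cS$. Let $\tau=1$ if some member of $\cS$ contains $\cJ$, and $\tau=p_0'$ otherwise.
\item If $\cS=\emptyset$, let $r=|\cI|$ and $\tau=1$.
\end{itemize}
Write $\Z_+=\{0,1,\dots\}$ and $|c|=\sum c_i$. The set $\Z_+^0$ is one point with $|c|=0$. For nonnegative sequences $F,G$ on $\Z$, define
\begin{equation}\label{B}
\cH_m(G)=\bigg\{\sum_{c\in\Z_+^{r-1}}\Big(\sum_{j\le m-|c|}G_j^\tau\Big)^{p_0'/\tau}\bigg\}^{1/p_0'},\qquad
\B(F,G)=\begin{cases}\sum_mF_m\cH_m(G),&r\ge1,\\[1ex] \sum_jG_j\sup_{m\ge j}F_m,&r=0.\end{cases}
\end{equation}
For functions $f,g$ on $\R^N$, set
\begin{equation}\label{FG}
\B_{\gamma\delta}(f,g)=\B(F,G),\qquad F_m=2^{m/p_0}f^*(2^m),\quad G_j=2^{j/q_0'}g^*(2^j).
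\end{equation}
Exchanging $\gamma$ and $\delta$ turns $\T$ into its adjoint. It produces numbers $p_0^*,q_0^*,r^*,\tau^*$ and a functional $\B_{\delta\gamma}$. The admissible pairs are the pairs on the line $1/p-1/q=\theta$ with $p_1<p<p_0$, where $p_1=(q_0^*)'$. Finally, let $\Lambda(f,g)=\int g\,\T f$.

\head{Theorem B:} {\it Suppose that an admissible pair exists. For all measurable $f,g\ge0$,
\begin{equation}\label{main}
\sup\Big\{\Lambda(\tilde f,\tilde g):\ \tilde f,\tilde g\ge0,\ \tilde f^*\le f^*,\ \tilde g^*\le g^*\Big\}\ \approx\ \B_{\gamma\delta}(f,g)+\B_{\delta\gamma}(g,f).
\end{equation}
Consequently, if $X,Y$ are rearrangement invariant Banach function spaces and $Y'$ is the associate space, then $\T$ is bounded from $X$ to $Y$ if and only if the right side of (\ref{main}) is at most $C\|f\|_X\|g\|_{Y'}$ for some constant $C$.}

\begin{cor}\label{cor:lor}
Let $\gamma,\delta\in\R$, $1<p,q<\infty$ and $1\le\mu,\nu\le\infty$. Then $\T$ is bounded from $L^{p,\mu}$ to $L^{q,\nu}$ if and only if an admissible pair exists, $1/p-1/q=\theta$, and one of the following holds:
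\begin{enumerate}
\item $p_1<p<p_0$ and $\mu\le\nu$;
\item $p=p_0$, $r=1$, $\mu=1$ and $\nu\ge\tau'$;
\item $p=p_1$, $r^*=1$, $\mu\le\tau^*$ and $\nu=\infty$.
\end{enumerate}
\end{cor}
The choice $\mu=p$, $\nu=q$ gives Theorem A*, which we do not use. For $p\le q$, the first case also follows from Theorem A* by real interpolation. In the second case $\tau'$ is $\infty$ or $p$. The latter value means $\T:L^{p,1}\to L^{q,p}$, and it has no one-parameter counterpart.

\begin{cor}\label{cor:exp}
Suppose that an admissible pair exists and $\gamma\le0<\theta$, so that $p_0=1/\theta$ and $q_0=\infty$. If $r=0$, then $\T:L^{p_0,\infty}\to L^\infty$ and $\T^*:L^1\to L^{p_0',1}$. If $r\ge1$, then for $1\le\mu\le\infty$ and $0<u\le1$,
\begin{equation}\label{exp}
\sup\Big\{\frac1u\int_0^u(\T f)^*:\ \|f\|_{p_0,\mu}\le1,\ |\{f\ne0\}|\le1\Big\}\approx\Big(\log\frac eu\Big)^{\frac{r-1}{p_0'}+\frac1{\mu'}}.
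\end{equation}
\end{cor}
The first assertion improves the target space of the $L^1$ inequality studied in \cite{SuW}. The second gives the optimal order of exponential integrability. Without weights, related limiting embeddings are known for spaces of dominating mixed smoothness \cite{KS}.

\begin{prop}\label{prop:char}
Let $1<p\le q<\infty$. The characteristic (\ref{char}) is finite if and only if (\ref{adm1}) holds, the inequalities (\ref{adm2}) hold with $\le$ in place of $<$, and they are strict whenever $S\supset\cJ$.
\end{prop}

\begin{remark}\label{rem:char}
When $p_0\le q_0<\infty$, the characteristic is therefore finite at $(p_0,q_0)$ exactly when $\tau=p_0'$, although $\T$ does not map $L^{p_0}$ to $L^{q_0,\infty}$. An example is $n=2$, $N_1=N_2=1$, $\alpha_1=\frac12$, $\alpha_2=\frac14$, $\gamma=\frac34$, $\delta=0$, $p_0=q_0=2$. The equivalence of (\ref{char}) with the norm inequality, as stated in the arXiv version of \cite{W}, has to be corrected at these endpoints and their duals.
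\end{remark}

Lastly, we extend Lieb's theorem on extremal functions \cite{L}. Let $\T_\cJ$ be the operator of the same form as $\T$ on $\prod_{i\in\cJ}\R^{N_i}$, with the same $\gamma,\delta$. Put $\|\T_\emptyset\|=1$.

\head{Theorem C:} {\it Let $(p,q)$ be admissible with $p\le q$, and let $\|\cdot\|$ be the norm from $L^p$ to $L^q$.
\begin{enumerate}
\item If $p=q$, then $\|\T\|$ is not attained.
\item If $p<q$ and $\cI=\emptyset$, then $\|\T\|$ is attained.
\item If $\cI\ne\emptyset$ and $\gamma,\delta\ge0$, then $\|\T\|=\|\T_\cJ\|\prod_{i\in\cI}\|I_{\alpha_i}\|$. It is attained if and only if $\gamma=\delta=0$.
\end{enumerate}}
This settles existence throughout Lieb's range $\gamma,\delta\ge0$. We leave it open when $\cI\ne\emptyset$ and $\gamma\delta<0$.

\head{Sketch of Proof:} In section 3, we symmetrize $f$ and $g$ separately on every dyadic annulus, which allows weights of either sign. The result is a matrix that decays exponentially away from an explicit critical set. In section 4, we place test functions along this set and obtain the lower bound in (\ref{main}). Section 5 contains the matching upper bound on the critical set. Theorem B and its corollaries are proved in section 6, Proposition \ref{prop:char} in section 7, and Theorem C in section 8.

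\section{Shell decomposition on product spaces}
In sections 3--5 we write $p=p_0$, $q=q_0$, and we allow $n=1$. By monotone convergence, we may assume in (\ref{main}) that $f,g$ are bounded Borel functions with compact support.

Since $p,q$ exceed the exponents of an admissible pair, we have $1<p,q\le\infty$ and
\begin{equation}\label{end}
\alpha_S-\frac{N_S}p-\delta=\gamma-\frac{N_S}q-\beta_{S^c}\le0,\qquad\alpha_S-\frac{N_S}{q'}-\gamma<0\qquad(S\ne\emptyset).
\end{equation}
The following facts come from (\ref{p0}) and (\ref{end}).
\begin{itemize}
\item[(a)] If $p,q<\infty$, then $\cS\ne\emptyset$.
\item[(b)] If $q=\infty$, then $\cS$ is either empty or consists of all nonempty $S\supset\cJ$. Hence $\tau=1$.
\item[(c)] If $p=\infty$, then $\theta\le0$, $\cI=\emptyset$ and $\cS\subset\{[n]\}$. Hence $r\le1$ and $\tau=1$.
\item[(d)] If a member of $\cS$ contains $\cJ$, then some chain of length $r$ ends with such a member. Indeed, $\cS$ consists of singletons if $\delta<0$, and is closed under unions if $\delta\ge0$.
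\end{itemize}

Let $\psi\ge0$ be nonincreasing on $\Z_+$, and let $A\ge1$ be an integer. Grouping $c\in\Z_+^{r-1}$ by the coordinatewise integer part of $c/A$, we find
\begin{equation}\label{group}
\sum_c\psi(|c|)\le A^{r-1}\sum_c\psi(A|c|),\qquad\sum_c\psi\big((|c|-A+1)_+\big)\le A^{r-1}\sum_c\psi(|c|).
\end{equation}
For $h\in\Z_+$, define $\cH_{m,h}$ like $\cH_m$, but with inner sum over $j\le\min\{m,m+h-|c|\}$. By (\ref{group}),
\begin{equation}\label{Hmh}
\cH_{m,h}(G)\le(1+h)^n\cH_m(G).
\end{equation}

For $a\in\Z^n$, consider the shell
\[
R_a=\{x:\ 2^{a_i-1}<|x_i|\le2^{a_i},\ i\in[n]\},\qquad|R_a|\approx2^{N\cdot a},\quad N\cdot a=\sum N_ia_i .
\]
Let $\one_S\in\Z^n$ be the indicator vector of $S$, and $\one=\one_{[n]}$. Points of $\X=\Z\times\Z^n$ are written $\xi=(t,a)$ and $\eta=(s,b)$. We give $\xi$ the mass $\m(\xi)=2^{N\cdot a}$, and put $\X_+=\{(t,a):\max a_i\le t\}$.

Let $\chi_t$ be the indicator function of $\{2^{t-1}<\max|x_i|\le2^t\}$. Rearrange $\chi_tg$ to be symmetric decreasing in $x_1$, then in $x_2$, and so on. Such iterated rearrangements go back at least to \cite{Bl}. The result $g_t$ is equimeasurable with $\chi_tg$ and vanishes for $\max|x_i|>2^t$. It is nonincreasing in every $|x_i|$, because rearrangement preserves order.

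For $(t,a)\in\X_+$, let $\mathsf g(t,a)$ be the value of $g_t$ where $|x_i|=2^{a_i-1}$ for all $i$. Then $g_t\le\mathsf g(t,a)$ on $R_a$, and $g_t\ge\mathsf g(t,a)$ on $R_{a-\one}$. Hence $\m\{\mathsf g>\lambda\}\lesssim|\{g>\lambda\}|$. Define $f_s$ and $\mathsf f$ in the same way. The sets
\[
A_j=\{g^*(2^{j+1})<\mathsf g\le g^*(2^j)\},\qquad E_m=\{f^*(2^{m+1})<\mathsf f\le f^*(2^m)\}
\]
partition the supports of $\mathsf g$ and $\mathsf f$. For a fixed integer $\kappa_0$, they satisfy
\begin{equation}\label{mass}
\m(A_j)\le2^{j+\kappa_0},\qquad\m(E_m)\le2^{m+\kappa_0}.
\end{equation}

In $\Lambda(\chi_sf,\chi_tg)$, the weights are comparable to $2^{-\gamma t-\delta s}$. If $|t-s|\ge2$, then $|x_i-y_i|\gtrsim2^{\max\{t,s\}}$ for some $i$. In that case we bound the $i$-th factor of the kernel by a constant times $2^{(\alpha_i-N_i)\max\{t,s\}}$, and sum over $i$.

The Riesz rearrangement inequality \cite[Theorem 3.7]{LL} says that $\iint g(x)k(x-y)f(y)$ does not decrease when $f,g$ are replaced by their symmetric decreasing rearrangements, if $k$ is symmetric decreasing. We apply it in each factor to pass to $f_s,g_t$, and then integrate over $R_a\times R_b$. This gives
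\begin{equation}\label{disc}
\Lambda(f,g)\lesssim\sum_{j,m}g^*(2^j)f^*(2^m)\sum_{\xi\in A_j,\ \eta\in E_m}\m(\xi)\m(\eta)\max_d\,2^{\sum(\alpha_i-N_i)d_i-\gamma t-\delta s}.
\end{equation}
Here $d_i=\max\{a_i,b_i\}$, except that for $|t-s|\ge2$ one coordinate of $d$ is raised to $\max\{t,s\}$. The maximum is over the choice of that coordinate. The inner summand equals $\m(\xi)^{1/q'}\m(\eta)^{1/p}\max_d2^\Phi$, where
\begin{equation}\label{Phi}
\Phi=\frac{N\cdot a}q+\frac{N\cdot b}{p'}+\sum_{i=1}^n(\alpha_i-N_i)d_i-\gamma t-\delta s .
\end{equation}

For each level $l\in\Z$, put $P=P_l=\{i:a_i\ge l\}$, $Q=Q_l=\{i:b_i\ge l\}$ and $D=D_l=\{i:d_i\ge l\}$. Since $1/p-1/q=\theta$, adding the same integer to all the variables does not change $\Phi$. Therefore $\Phi=\sum_{l\le\max\{t,s\}}\Phi_l$, where
\begin{equation}\label{levels}
\Phi_l=\begin{cases}
-\beta_{D^c}-N_{D\setminus P}/q-N_{D\setminus Q}/p',&l\le\min\{t,s\},\\
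(\alpha_D-N_D/p-\delta)-N_{D\setminus Q}/p',&t<l\le s,\\
(\alpha_D-N_D/q'-\gamma)-N_{D\setminus P}/q,&s<l\le t.
\end{cases}
\end{equation}
Call a level $l$ {\it good} in the following three cases, and {\it bad} otherwise:
\begin{itemize}
\item $l>\max\{t,s\}$;
\item $t<l\le s$ and $Q_l\in\cS$;
\item $l\le\min\{t,s\}$ and $Q_l\supset\cJ\cup P_l$, with $P_l=Q_l$ if $q<\infty$.
\end{itemize}
The {\it critical set} $Z$ consists of the pairs $(\xi,\eta)\in\X_+^2$ that have no bad level. In particular, $t\le s$ on $Z$.

In the last two lines of (\ref{levels}) we have $D\ne\emptyset$, except possibly for one level when $|t-s|=1$. At every other level, (\ref{end}) shows that $\Phi_l\le0$, and that $\Phi_l\le-\ve$ if $l$ is bad. Now delete the bad levels: replace each coordinate $z$ of $(\xi,\eta)$ by $z-\#\{\hbox{bad }l\le z\}$. We obtain a point of $Z$, and no coordinate has moved by more than the number of bad levels. Hence, with $|\cdot|$ the $\ell^1$ norm,
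\begin{equation}\label{decay}
\max_d2^{\Phi}\lesssim\sum_{\xi',\eta'\in\X}2^{-\ve(|\xi'|+|\eta'|)}\chi_Z(\xi-\xi',\eta-\eta').
\end{equation}

\section{The lower bound}
We show that the left side of (\ref{main}) is $\gtrsim\B(F,G)$, with $F,G$ as in (\ref{FG}). The other term follows by symmetry.

Since $K$ is homogeneous, we may use as competitors all functions with $\tilde f^*(Cu)\le f^*(u)$ and $\tilde g^*(Cu)\le g^*(u)$, for a fixed $C$. If $\Omega_m\subset\R^N$ and $|\Omega_m|\lesssim2^m$, then both
\begin{equation}\label{comp}
\sup_mf^*(2^m)\chi_{\Omega_m}\qquad\hbox{and}\qquad\sum_m\big(f^*(2^m)-f^*(2^{m+1})\big)\chi_{\Omega_m}
\end{equation}
are competitors, because they are at most $f^*(u)$ outside $\bigcup_{2^m<u}\Omega_m$. Note that $F_{m+1}\le2F_m$ and $G_{j+1}\le2G_j$. Thus indices may be rounded down to multiples of a fixed integer.

Given $a,b\in\Z^n$, evaluate (\ref{Phi}) at $t=\max a_i$, $s=\max b_i$ and $d_i=\max\{a_i,b_i\}$. Then
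\begin{equation}\label{low}
K(x,y)\gtrsim2^\Phi|R_a|^{-1/q}|R_b|^{-1/p'},\qquad x\in R_a,\ y\in R_b .
\end{equation}

\head{Case One:} Let $r=0$ or $p=\infty$. Take $\tilde f=f^*(2^{Ns})$ on $R_{s\one}$, $s\in\Z$.

If $p=\infty$, take $\tilde g=g^*(2^{Nt})$ on $R_{t\one}$. By (\ref{levels}) and (\ref{low}), $\Lambda(\tilde f,\tilde g)\gtrsim\sum G_{Nt}F_{Ns}$, summed over $t=s$ if $r=0$ and over $t\le s$ if $r=1$. As $F$ is nonincreasing, this is $\gtrsim\B(F,G)$.

If $r=0$ and $p<\infty$, then $q=\infty$ by (a), and $\T\tilde f\gtrsim F_{Ns}$ on $R_{s\one}$. For each $j$, choose $s(j)$ with $Ns(j)>j-N$ and $F_{Ns(j)}\gtrsim\sup_{m\ge j}F_m$. Since $\sum_{s(j)=s}2^j\lesssim2^{Ns}$, there are disjoint sets $\Omega_j\subset R_{s(j)\one}$ with $|\Omega_j|\approx2^j$. Taking $\tilde g=g^*(2^j)$ on $\Omega_j$ gives the bound.

\head{Case Two:} Let $p<\infty$ and $\cS\ne\emptyset$. Choose a chain $S_1\subsetneq\cdots\subsetneq S_r$ in $\cS$, with $S_r\supset\cJ$ if possible, and put $W=\cJ\cup S_r$. By (d), $\tau=1$ if $W=S_r$, and $\tau=p'$ otherwise.

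Let $\kappa$ be a large multiple of $N_W$, and let $\Gamma=\{j\in N_W\Z:j\ge-\kappa N\}$. For $j\in\Gamma$, let $a(j)\in\Z^n$ be the vector that equals $-\kappa$ off $W$, is constant on $W$, and has $N\cdot a(j)=j$. Its value on $W$ is at least $-\kappa$. Take $\tilde g=g^*(2^j)$ on $R_{a(j)}$. For $c\in\Z_+^{r-1}$ and $k\in\Z_+$, put
\[
b(j,c,k)=a(j)+c_1\one_{S_1}+\cdots+c_{r-1}\one_{S_{r-1}}+k\one_{S_r}.
\]
For the pair $a(j)$, $b=b(j,c,k)$, every $\Phi_l$ vanishes. So (\ref{low}) gives
\begin{equation}\label{pair}
\Lambda\big(\chi_{R_b},\tilde g\chi_{R_{a(j)}}\big)\gtrsim G_j|R_b|^{1/p}.
\end{equation}

Fix $m$, and call $(j,c)$ {\it active} if $j\in\Gamma$ and $j\le m-2N|c|$. Let $\tilde\cH_m$ be defined as $\cH_m(G)$, using only the active pairs. For these we have $N\cdot b(j,c,0)\le(m+j)/2$, and so
\begin{equation}\label{small}
\sum_{\rm active}|R_{b(j,c,0)}|\lesssim\sum_{j\le m}(1+m-j)^{r-1}2^{(m+j)/2}\lesssim2^m .
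\end{equation}

Suppose that $W\ne S_r$. Choose $w(j,c)\ge0$ on the active pairs, with $\sum w^p\le1$ and $\sum w(j,c)G_j=\tilde\cH_m$. For each active pair, select the shell $R_{b(j,c,k)}$ with the least $k$ for which its measure is at least $2^mw(j,c)^p$. These shells are distinct: a coordinate of $b$ in $W\setminus S_r$ determines $j$, and the coordinates in $S_r$ determine $c$.

Suppose that $W=S_r$. Choose $w(c)\ge0$ with $\sum w^p\le1$ and $\sum_{\rm active}w(c)G_j=\tilde\cH_m$. For each $c$ that occurs, let $j_c$ be the largest active $j$. Select $R_{b(j_c,c,k)}$ with the least $k$ for which its measure is at least $2^mw(c)^p$. These shells are distinct. For every active $(j,c)$, the selected vector can also be written as $b(j,c,k')$ with $k'\ge0$, so (\ref{pair}) applies.

In both situations, let $\Omega_m$ be the union of the selected shells. By (\ref{pair}) and (\ref{small}),
\[
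|\Omega_m|\lesssim2^m,\qquad\Lambda(\chi_{\Omega_m},\tilde g)\gtrsim2^{m/p}\tilde\cH_m\gtrsim\sum_{i\le m}2^{i/p}\tilde\cH_i ,
\]
where the last step holds because $\tilde\cH_m$ increases with $m$. Let $\tilde f$ be the second function in (\ref{comp}). Then $\Lambda(\tilde f,\tilde g)\gtrsim\sum_iF_i\tilde\cH_i$, uniformly in $\kappa$. Let $\kappa\to\infty$. Rounding $j$ down to a multiple of $N_W$ and using (\ref{group}) with $A=2N$, we obtain the lower bound $\B(F,G)$.

\head{Case Three:} Let $\cS=\emptyset$ and $\cI\ne\emptyset$. Then $p=1/\theta<\infty$ and $q=\infty$. Consider the unweighted form $\Lambda_\cI$ with kernel $\prod_{i\in\cI}|x_i-y_i|^{\alpha_i-N_i}$ on $\R^{N_\cI}$. It has the same $p,q,r,\tau$ as $\Lambda$, and it falls under Case Two.

Let $f_1,g_1\ge0$ have compact support in $\R^{N_\cI}$, and let $z\in\R^{N_\cI}$ be a unit vector. Put
\[
\tilde f(y)=f_1\big(\rho^{N_\cJ/N_\cI}(y_\cI-\rho z)\big)\,\chi_{[0,\rho]^{N_\cJ}}(y_\cJ),
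\]
and define $\tilde g$ from $g_1$ likewise. Then $\tilde f^*=f_1^*$ and $\tilde g^*=g_1^*$. For large $\rho$ we have $|x|\approx|y|\approx\rho$ on the supports. Hence
\[
\Lambda(\tilde f,\tilde g)\gtrsim\rho^{-\gamma-\delta+\alpha_\cJ+N_\cJ-(1+\theta)N_\cJ}\Lambda_\cI(f_1,g_1)=\Lambda_\cI(f_1,g_1),
\]
and the bound follows from Case Two.

\section{Estimate on the critical set}
\head{Principal Lemma:} {\it Let $h\in\Z$. Let $\{A_j\}$ and $\{E_m\}$ each be a family of disjoint subsets of $\X$, with $\m(A_j)\le2^j$ and $\m(E_m)\le2^{m+h}$. Put
\[
u_j=\chi_{A_j}\,(2^{-j}\m)^{1/q'},\qquad v_m=\chi_{E_m}\,(2^{-m-h}\m)^{1/p}.
\]
Let $F,G$ be nonnegative sequences, with $F$ nonincreasing if $p=\infty$. Then
\begin{equation}\label{PL}
\sum_{j\le m}F_mG_j\sum_{(\xi,\eta)\in Z}u_j(\xi)v_m(\eta)\lesssim(1+|h|)^n\,\B(F,G).
\end{equation}}

\head{Proof:} All norms in this proof are taken with counting measure. We have $\|u_j\|_{q'}\le1$ and $\|v_m\|_p\le1$. By a {\it line} we mean a set $\xi+\Z e$, where $\m(e)\ge2$. The mass grows geometrically along a line. Therefore the sum of $u_j$ over any subset of a line is comparable to its largest term. The same is true of $v_m$ if $p<\infty$.

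\head{Case One:} Let $r=0$ or $p=\infty$. Then $\cJ=[n]$ and $\cS\subset\{[n]\}$. On $Z$ we thus have $\eta=\eta_s=(s,s\one)$, and also $\xi=\eta_t$ if $q<\infty$. Let $\mathbb Y$ be the line $\{\eta_t\}$ if $q<\infty$, and $\mathbb Y=\X_+$ if $q=\infty$. In both cases
\[
\sum_{\xi\in\mathbb Y,\ t\le s}u_j(\xi)\lesssim\min\{1,2^{(Ns-j)/q'}\}.
\]
If $r=0$, then $t=s$ on $Z$, so each $\xi$ has at most one partner $\eta$. Since the $E_m$ are disjoint, $\sum_{m\ge j}F_mv_m(\eta)\le\sup_{m\ge j}F_m$. This proves (\ref{PL}).

If $r=1$ and $p=\infty$, note that $\eta_s\in E_m$ implies $m\ge Ns-h$. The left side of (\ref{PL}) is then
\[
\lesssim\sum_jG_j\sum_s\min\{1,2^{(Ns-j)/q'}\}\,F_{\max\{j,Ns-h\}}\lesssim(1+|h|)\sum_{j\le m}G_jF_m=(1+|h|)\B(F,G).
\]

From now on, $1<p<\infty$ and $r\ge1$. Fix $m$, and put $M=m+|h|$ and $U=\sum_{j\le m}G_ju_j$. We shall cover $Z$ by a bounded number of sets $Z'$, and prove for each of them that
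\begin{equation}\label{goal}
\sum_{Z'}U(\xi)v_m(\eta)\lesssim(1+|h|)^n\cH_m(G).
\end{equation}
This implies (\ref{PL}). Given $Z'$ and a direction $e$, define a function on the lines $\ell$ parallel to $e$ by
\[
\cM U(\ell)=\sup_{\eta\in\ell,\ \m(\eta)\le2^M}\ \sum_{\xi:\,(\xi,\eta)\in Z'}U(\xi).
\]
The operator $\cM$ is subadditive. Summing $v_m$ along each line and using H\"older's inequality, we get
\begin{equation}\label{lines}
\sum_{Z'}U(\xi)v_m(\eta)\lesssim\|\cM U\|_{p'}.
\end{equation}

\head{Case Two:} Let $q<\infty$. For a point of $Z$, the sets $Q_l$ with $t<l\le s$ form a chain $S_1\subsetneq\cdots\subsetneq S_k$ in $\cS$, where $0\le k\le r$. Moreover $P_l=Q_l\supset\cJ$ for $l\le t$. Put $S_0=\emptyset$, $W=\cJ\cup S_k$ and $e_i=(1,\one_{S_i})$. Then the point belongs to
\[
Z'=\{(\xi,\ \xi+c_1e_1+\cdots+c_ke_k):\ \xi\in\X_W,\ c_i\in\Z_+\},\qquad\X_W=\{(t,a):a_i=t\hbox{ for }i\in W\}.
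\]
For every integer $l$, we claim that
\begin{equation}\label{tail}
\big\|u_j\chi_{\{\m\le2^l\}}\big\|_{\ell^{p'}(\X_W)}\lesssim2^{-\ve(j-l)_+}.
\end{equation}
Indeed, the function is bounded by $2^{-(j-l)_+/q'}$. If $\theta>0$, then $p'>q'$, and we interpolate with $\|u_j\|_{q'}\le1$. If $\theta\le0$, then $W=[n]$, and $\X_W$ is a single line.

If $k=0$, then H\"older's inequality, (\ref{tail}) and the disjointness of the $A_j$ bound the left side of (\ref{goal}) by $C\|G\|_{\ell^{p'}(j\le m)}\le C\cH_m(G)$.

If $k\ge1$, take $e=e_k$ and write $c=(c_1,\dots,c_{k-1})$. As $a$ is constant on $S_k$, the line through $\eta$ determines $c$, and hence determines the line through $\xi$. Also, $\m(\eta)\le2^M$ implies $\m(\xi)\le2^{M-|c|}$. Therefore
\[
\|\cM U\|_{p'}^{p'}\le\sum_{c\in\Z_+^{k-1}}\sum_\ell\Big(\sum_{\ell\cap\X_W}U\chi_{\{\m\le2^{M-|c|}\}}\Big)^{p'}\lesssim\sum_{c\in\Z_+^{k-1}}\big\|G_j2^{-\ve(j-M+|c|)_+}\big\|_{\ell^\tau(j\le m)}^{p'}.
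\]
To justify the last step, suppose first that $W\ne S_k$. Then each line meets $\X_W$ at most once, and we use (\ref{tail}), the disjointness of the $A_j$, and $\tau\le p'$. If $W=S_k$, then $\tau=1$. We apply Minkowski's inequality in $j$, bound each sum over a line by its largest term, and use (\ref{tail}).

Since $k\le r$, it follows that $\|\cM U\|_{p'}\lesssim\sum_{i\ge0}2^{-\ve i}\cH_{m,|h|+i}(G)$. By (\ref{Hmh}) and (\ref{lines}), we obtain (\ref{goal}).

\head{Case Three:} Let $q=\infty$. Now $\tau=1$ and $\|u_j\|_1\le1$. On $Z$ we have $a_i\le b_i$ for all $i$. By (b), $Z$ is covered by sets of the following two kinds.
\begin{itemize}
\item For a minimal member $W$ of $\cS$, take $Z'=Z\cap\{b_i=s\hbox{ for }i\in W\}$ and $e=(1,\one_W)$. The line through $\eta$ is determined by the $r-1$ coordinates $b_i$, $i\notin W$.
\item If $\cI\ne\emptyset$, fix $i_0\in\cI$, and take $Z'=Z\cap\{t=s\}$ and $e=(0,\one_{\{i_0\}})$. Here $b_i=t$ on $\cJ$. Given $\xi$, the line through $\eta$ is determined by $|\cI|-1\le r-1$ coordinates of $b$.
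\end{itemize}
(If $\cI=\emptyset$, then $r\ge1$ forces $\cS=\{[n]\}$, and the first kind covers all of $Z$.)

Consider the pairs in $Z'$ with $\m(\xi)=2^{M-k}$ and $\m(\eta)\le2^M$. They satisfy $0\le b_i-a_i\le k$ for all $i$. They also satisfy $0\le s-t\le k$, since $a_i\le t\le s=b_i$ on $W$ for the first kind. Hence each $\xi$ is paired with points of at most $(1+k)^{r-1}$ lines, and each $\eta$ is paired with at most $(1+k)^{n+1}$ points $\xi$.

Let $j\le m$ and $L=M-j$. For $k>2L$, let $u_{jk}$ be the restriction of $u_j$ to $\{\m=2^{M-k}\}$. Then $u_{jk}\le2^{L-k}\le2^{-k/2}$, and so
\[
\|\cM u_{jk}\|_1\le(1+k)^{r-1},\qquad\|\cM u_{jk}\|_\infty\le(1+k)^{n+1}2^{-k/2}.
\]
As $p'>1$, we get $\sum_{k>2L}\|\cM u_{jk}\|_{p'}\lesssim1$. These pieces contribute at most $C\sum_{j\le m}G_j\le C\cH_m(G)$ to $\|\cM U\|_{p'}$.

The remainder $u_j^0=u_j-\sum_{k>2L}u_{jk}$ satisfies
\[
0\le\cM u_j^0\le1,\qquad\|\cM u_j^0\|_1\le(1+2L)^{r-1}\lesssim\#\{c\in\Z_+^{r-1}:|c|\le L\}.
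\]
Let $w\ge0$ be a function on the lines with $\|w\|_p=1$. List the points $c\in\Z_+^{r-1}$ in order of increasing $|c|$, and assign to them the values of $w$ in decreasing order. Call the result $w^*(c)$. The last display gives $\sum_\ell w\,\cM u_j^0\lesssim\sum_{|c|\le M-j}w^*(c)$. Consequently,
\[
\sum_\ell w\sum_{j\le m}G_j\,\cM u_j^0\lesssim\sum_cw^*(c)\sum_{j\le\min\{m,M-|c|\}}G_j\le\cH_{m,|h|}(G).
\]
Duality, (\ref{Hmh}) and (\ref{lines}) now give (\ref{goal}).\done

\section{Proof of Theorem B and its corollaries}
The lower bound was proved in section 4. Since the right side of (\ref{main}) increases with $f^*$ and $g^*$, it remains to estimate the sum in (\ref{disc}).

Take the terms with $j\le m$, insert (\ref{decay}), and fix $\xi'=(t',a')$, $\eta'=(s',b')$. The mass is multiplicative on $\X$. So by (\ref{mass}), the sets $A_j-\xi'$ and $E_m-\eta'$ have masses at most $2^{j+h_1}$ and $2^{m+h_2}$, where $h_1=\kappa_0-N\cdot a'$ and $h_2=\kappa_0-N\cdot b'$. Shift both indices $j,m$ by $h_1$; this leaves $\B$ unchanged. The resulting sum is a fixed constant times the left side of (\ref{PL}), with $h=h_2-h_1$. Hence the terms with $j\le m$ contribute
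\[
\lesssim\sum_{\xi',\eta'}2^{-\ve(|\xi'|+|\eta'|)}(1+|\xi'|+|\eta'|)^n\,\B(F,G)\lesssim\B_{\gamma\delta}(f,g).
\]
The sum in (\ref{disc}) is symmetric under the exchange of $(f,\delta)$ with $(g,\gamma)$. So the terms with $j>m$ are $\lesssim\B_{\delta\gamma}(g,f)$. This proves (\ref{main}). The assertion on $X$ and $Y$ follows from $Y=Y''$; see \cite{BS}.\done

\head{Proof of Corollary \ref{cor:lor}:} From here on, $p,q$ are again free. Suppose that $\T:L^{p,1}\to L^{q,\infty}$. Dilations give $1/p-1/q=\theta$. The formulas (\ref{levels}) and (\ref{low}) hold for any such pair, so $\Phi$ in (\ref{low}) is bounded above. Take $(a,b)$ to be $(-k\one_{\{i\}},-k\one_{\{i\}})$, $(0,k\one_S)$ or $(k\one_S,0)$, and let $k\to\infty$. We find $\beta_i\ge0$, and (\ref{adm2}) with $\le$ in place of $<$.

Equality cannot occur in both families of (\ref{adm2}). If it occurred for $S$ in the first and for $V$ in the second, then
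\[
\frac{N_S}q+\beta_{S^c}=\gamma<\frac{N_V}q,\qquad\frac{N_V}{p'}+\beta_{V^c}=\delta<\frac{N_S}{p'},
\]
which would give $N_S<N_V<N_S$. Hence a small move along the line $1/p-1/q=\theta$ produces an admissible pair, and $p_1\le p\le p_0$.

We may now apply Theorem B. Put $\tilde F_m=2^{m/p}f^*(2^m)$ and $\tilde G_j=2^{j/q'}g^*(2^j)$, so that $\|f\|_{p,\mu}\approx\|\tilde F\|_\mu$ and $\|g\|_{q',\nu'}\approx\|\tilde G\|_{\nu'}$. We may test with arbitrary finitely supported nonnegative sequences. Indeed, such a sequence $\lambda$ is dominated by the sequence $\tilde F$ of $f^*=\sum2^{-m/p}\lambda_m\chi_{[0,2^{m+1})}$, and the two have comparable norms. By (\ref{B}) and Minkowski's inequality,
\begin{equation}\label{geom}
\sum_m\tilde F_m\tilde G_m\le\B_{\gamma\delta}(f,g)\lesssim\sum_{j\le m}(1+m-j)^n\,2^{-(m-j)(1/p-1/p_0)}\tilde F_m\tilde G_j .
\end{equation}
For $p<p_0$, it follows that $\B_{\gamma\delta}$ is bounded on $L^{p,\mu}\times L^{q',\nu'}$ exactly when $\mu\le\nu$.

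For $p=p_0$, we have $r\ge1$ by (a). If $G$ is the unit sequence at $0$, then $\B(F,G)\approx\sum_{m\ge0}(1+m)^{(r-1)/p'}F_m$. This forces $r=1$ and $\mu=1$. In that case $\B(F,G)=\sum_mF_m\|G\|_{\ell^\tau(j\le m)}$, which is bounded on $\ell^1\times\ell^{\nu'}$ exactly when $\nu'\le\tau$. The same argument applies to $\B_{\delta\gamma}(g,f)$.\done

\head{Proof of Corollary \ref{cor:exp}:} Let $F,G$ be as in (\ref{FG}), so that $\|G\|_1\approx\|g\|_1$. Since $p_0>p_1$, the analogue of (\ref{geom}) for the adjoint gives $\B_{\delta\gamma}(g,f)\lesssim\|F\|_\infty\|G\|_1$. If $r=0$, then $\B_{\gamma\delta}(f,g)$ has the same bound, which proves the first assertion.

If $r\ge1$, it is enough to consider $u=2^{-L}$. Take $g^*=\chi_{[0,u)}$. Then $\cH_m(G)\approx2^m$ for $m<-L$, and $\cH_m(G)\approx u(1+m+L)^{(r-1)/p_0'}$ for $m\ge-L$. Maximizing $u^{-1}\B(F,G)$ over the sequences $F$ supported in $m<0$ with $\|F\|_\mu\le1$ gives (\ref{exp}).\done

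\section{The Muckenhoupt characteristic}
We prove Proposition \ref{prop:char}. Denote by $\mathbf A(Q)$ the quantity under the supremum in (\ref{char}). Dilating $Q$, and shrinking one factor of a $Q$ that lies away from the origin, shows that (\ref{adm1}) is necessary. Local integrability requires $\gamma q<N$ and $\delta p'<N$, which is (\ref{adm2}) for $S=[n]$. Assume these conditions.

If the distance from $Q$ to the origin exceeds its diameter $\rho$, then $\mathbf A(Q)\lesssim\rho^{-\gamma-\delta}\prod|Q_i|^{\beta_i/N_i}\lesssim1$. Otherwise $\mathbf A(Q)\lesssim\mathbf A(Q^o)$, where $Q^o$ is the translate centered at the origin. For a negative power of $|x|$, this follows from monotonicity in each coordinate. For a nonnegative power, it holds because $|x|\lesssim\rho$ on $Q$, while $|x|\approx\rho$ on a fixed portion of $Q^o$.

So let $Q$ be centered, with distinct side lengths $1=L_0<L_1<\cdots<L_k$. Put $\lambda_l=L_l/L_{l-1}$, and let $S_l$ be the set of factors whose side is at least $L_l$. The norm of $|x|^{-\gamma}$ in $L^q(Q\cap\{|x|\approx\rho\})$ behaves like a power of $\rho$ on each interval. The exponent is $N/q-\gamma>0$ for $\rho<1$, and $N_{S_l}/q-\gamma$ for $L_{l-1}<\rho<L_l$. These exponents decrease strictly with $l$. The other weight is similar. Summing over dyadic $\rho$, we get
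\[
\mathbf A(Q)\approx\prod_{l=1}^k\lambda_l^{\phi(S_l)}(1+\log\lambda_l)^{\sigma(S_l)},
\]
where $\sigma(S)>0$ if $N_S\in\{\gamma q,\delta p'\}$, $\sigma(S)=0$ otherwise, and
\begin{align*}
\phi(S)&=\alpha_S-N_S+(N_S/q-\gamma)_++(N_S/p'-\delta)_+\\
&=\max\big\{\alpha_S-N_S,\ \alpha_S-N_S/p-\delta,\ \alpha_S-N_S/q'-\gamma,\ -\beta_{S^c}\big\}.
\end{align*}
Thus (\ref{char}) is finite if and only if $\phi(S)\le0$ for every nonempty proper $S$, with strict inequality when $\sigma(S)>0$. If $\sigma(S)>0$, then $\phi(S)=\max\{\alpha_S-N_S,-\beta_{S^c}\}$, which vanishes exactly when $S\supset\cJ$. For $S\supset\cJ$, the condition $\sigma(S)>0$ says that one of the inequalities (\ref{adm2}) is an equality.\done

\section{Proof of Theorem C}
The norm $\|\T\|$ is finite by Corollary \ref{cor:lor}. Since $K>0$, it is enough to consider nonnegative extremals.

\head{Case One:} Let $p=q$. Suppose that $f$ is extremal. Then so is $f_1=2^{N/p}f(2\,\cdot)$. Minkowski's inequality gives $(\T f)^p+(\T f_1)^p\le\big(\T(f^p+f_1^p)^{1/p}\big)^p$. On integrating, we see that equality holds almost everywhere. By strict convexity, $f_1$ is proportional to $f$, and hence equal to $f$. Then $\|\chi_tf\|_p$ does not depend on $t$, which is impossible.

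\head{Case Two:} Let $p<q$ and $\cI=\emptyset$. The pair $(p,q)$ stays admissible when $(\gamma,\delta)$ is replaced by $(\gamma\pm\ve,\delta\mp\ve)$. Hence $\|\chi_t\T\chi_s\|\lesssim2^{-\ve|t-s|}$. It follows that $\sum_t\|\chi_t\T f\|_q^p\lesssim\|f\|_p^p$, and so
\begin{equation}\label{refined}
\|\T f\|_q^q\lesssim\|f\|_p^p\,\sup_t\|\chi_t\T f\|_q^{q-p}.
\end{equation}
Because $\beta_i>0$, the pair also stays admissible when $(\alpha_i,\gamma)$ is replaced by $(\alpha_i-\ve,\gamma-\ve)$. So the part of $\chi_t\T\chi_s$ where some $|x_i-y_i|<\rho$ has norm $O(\rho^\ve)$. The rest has a bounded kernel with bounded support. Therefore $\chi_t\T$ is compact, and likewise $\chi_s\T^*$.

We conclude by Lieb's argument \cite{L}. Take $g_k\ge0$ with $\|g_k\|_{q'}=1$ and $\|\T^*g_k\|_{p'}\to\|\T\|$. Put $f_k=(\T^*g_k/\|\T^*g_k\|_{p'})^{p'-1}$. Then $\|f_k\|_p=1$ and $\|\T f_k\|_q\to\|\T\|$. By (\ref{refined}), after dilations we have $\|\chi_0\T f_k\|_q\gtrsim1$.

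By compactness, we pass to a subsequence along which $\T^*g_k$ converges almost everywhere. Then $f_k\to f$ almost everywhere and weakly. By compactness again, $f\ne0$, and $\T f_k\to\T f$ almost everywhere along a further subsequence.

The Brezis-Lieb lemma \cite[Theorem 1.9]{LL} states that $\|f_k\|_p^p-\|f_k-f\|_p^p\to\|f\|_p^p$ for a bounded sequence that converges almost everywhere. Apply it to $f_k$ in $L^p$ and to $\T f_k$ in $L^q$. With $\lambda=\|f\|_p^p\in(0,1]$, we obtain $1\le\lambda^{q/p}+(1-\lambda)^{q/p}$. Thus $\lambda=1$, $f_k\to f$ in $L^p$, and $f$ is extremal.

\head{Case Three:} Let $\cI\ne\emptyset$ and $\gamma,\delta\ge0$. For $p\le q$, Minkowski's inequality shows that the norm of a tensor product of positive integral operators is the product of their norms. If $\gamma=\delta=0$, then $\cJ=\emptyset$. Each $\|I_{\alpha_i}\|$ is attained by \cite{L}, and the product of the extremals is extremal for $\T$.

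Otherwise $\cJ\ne\emptyset$, and $(p,q)$ is admissible for $\T_\cJ$. In the two weights, replace $|x|$ by $(\rho^2|x_\cI|^2+|x_\cJ|^2)^{1/2}$, and similarly for $y$. As $\beta_i=0$ on $\cI$, a dilation of the variables $x_\cI,y_\cI$ shows that the norm does not depend on $\rho>0$. When $\rho$ decreases to $0$, the kernel increases to that of $\T_\cJ\otimes\bigotimes_{i\in\cI}I_{\alpha_i}$. Monotone convergence gives the formula for $\|\T\|$. The limit kernel is strictly larger than $K$ almost everywhere and has the same norm, so $\|\T\|$ is not attained.\done

\end{document}
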